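\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{An Extended Torelli Theorem for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobian torus of a bridgeless graph of genus $g$ remembers only its matroid. We prove that the torus together with any one Abel--Jacobi image $W_d$, $1\le d\le g-2$, known up to translation, determines the graph. The range is exact: the statement for the discrete theta divisor $W_{g-1}$, asserted by Griffith, fails in every genus $g\ge3$. For $2$-connected graphs we also prove a Torelli theorem which uses only the finite Jacobian group, by showing that such a graph is determined by its Laplacian lattice.
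\end{abstract}

\maketitle

\section{Overview}

Caporaso--Viviani \cite{CV} and Su--Wagner \cite{SW} proved that two bridgeless graphs have isomorphic Jacobian tori exactly when they have isomorphic matroids. To recover the graph itself one needs more data. Natural candidates are the finite sets $W_d(G)\subset J(G)$ of effective divisor classes of degree $d$. The main theorem of Griffith \cite[Theorem 6.6]{Gri} asserts that the discrete theta divisor $\theta=W_{g-1}$, normalized by a base point, is enough for $2$-connected graphs of genus $g\ge2$.

That assertion is false: Example \ref{pentagons} is a counterexample on five vertices, checked by adding residues modulo $16$. An improvement of it therefore has to be a correction as well. We show that $g-1$ is the only nontrivial degree in which the assertion fails. In every other one it holds without base points and without $2$-connectedness.

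Section \ref{history} compares our results with earlier work. Section \ref{background} fixes notation, and Section \ref{common} explains how to regard two graphs with isomorphic Jacobians as having the same edges. In Section \ref{preservation} we attach a version of Griffith's rigidity divisor to every subgraph, and show that preservation of $W_d$ forces many of these divisors to coincide. Section \ref{structure} builds a graph isomorphism from these coincidences. The outcome is our main result, Theorem \ref{main}, which contains the following.

\begin{theorem*}
Let $G$ and $H$ be bridgeless graphs of genus $g$, and let $1\le d\le g-2$. An isomorphism $J(G)\to J(H)$ takes $W_d(G)$ to a translate of $W_d(H)$ if and only if it is induced by a graph isomorphism. This graph isomorphism is unique.
\end{theorem*}

In Section \ref{nometric} we discard the torus and its metric, keeping only the finite group $\Jac(G)$. The following is a special case of Theorem \ref{finite}.

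\begin{theorem*}
A $2$-connected graph of genus $g\ge3$ is determined up to isomorphism by the abstract group $\Jac(G)$ together with $W_1$, and also by $\Jac(G)$ together with $W_{g-2}$ and $W_{g-1}$. Each subset need only be known up to translation.
\end{theorem*}

Section \ref{applications} contains the counterexamples in degree $g-1$, locates the gap in \cite{Gri}, and gives applications to hyperelliptic graphs and to a question of Labib and Lei.

\section{History and Motivation}\label{history}

Torelli's theorem recovers a compact Riemann surface from its Jacobian and the hypersurface $W_{g-1}$. Martens \cite{Mar65} showed that any $W_d$ with $1\le d\le g-1$ serves equally well; see also \cite{Dhi}. Our main result is the graph analogue of Martens' theorem.

For Riemann surfaces the theta divisor is the basic case. For graphs it is the one case which the torus already knows up to translation. In the tropical setting this follows from Mikhalkin and Zharkov's description of it by Voronoi cells \cite{MZ}. In the discrete setting it was shown by Griffith \cite{Gri}, whose rigidity divisor is the translation in question. Griffith also has an argument which passes from preservation of $W_1$ to a graph isomorphism, for based $2$-connected graphs with a given matroid isomorphism \cite[Section 6]{Gri}. This is the closest precedent for Theorem \ref{main}. Both the rigidity divisor and the idea of comparing two graphs through their common orientations come from that paper.

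Another refinement of the graph Torelli theorem is due to Abreu and Pacini \cite{AP}. They show that the poset of quasistable divisors of a bridgeless graph determines exactly the isomorphism types of its blocks. The pair $(J(G),W_d)$ also determines how the blocks are attached.

Much less is known without the metric. For a bridgeless graph, the pair $(\Jac(G),W_1)$ carries the same information as the Laplacian lattice. Manjunath \cite{Man} asked how many graphs have a given Laplacian lattice, and proved uniqueness when every two vertices are adjacent. Labib and Lei \cite{LL} recently recovered the lattice from a family of $L$-functions, and asked what more is needed to recover the graph. Theorem \ref{lattice} replaces Manjunath's hypothesis by $2$-connectedness, with one explicit family of exceptions in which the graph is still unique up to isomorphism.

\section{Technical background and Abel--Jacobi images}\label{background}

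Graphs are finite, connected and loopless, and may have parallel edges. Paths and cycles are simple. The \emph{genus} is $g(G)=|E(G)|-|V(G)|+1$. A graph is \emph{$2$-connected} if it has at least two edges and no cut vertex; equivalently, it has at least two edges and any two lie on a common cycle. The $2$-connected graphs of genus one are the cycles. Those of genus two are the \emph{theta graphs}, made of three internally disjoint paths with the same ends.

An \emph{ear} of a subgraph $K$ is a path with two distinct ends in $K$, and with no other vertex and no edge in $K$. Adding an ear preserves $2$-connectedness and raises the genus by one. If $K\subseteq G$ are both $2$-connected, then $G$ is obtained from $K$ by adding ears one at a time \cite{Whi}.

A \emph{divisor} is an integer combination of vertices, and is \emph{effective} if its coefficients are nonnegative. For a set $A$ of vertices, $D(A)$ is the sum of the coefficients of $D$ on $A$. If $m(u,v)$ is the number of edges joining $u$ and $v$, the Laplacian of $f:V(G)\to\Z$ is the divisor with coefficients
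\[\Delta f(u)=\sum_v m(u,v)\,(f(u)-f(v)).\]
The group $\im\Delta$ is the \emph{Laplacian lattice}, and $D\sim D'$ means $D-D'\in\im\Delta$.

Fix a reference orientation $\Gamma$, with origin and target maps $o,t$, and set $\partial e=t(e)-o(e)$. We identify a path or cycle with a chosen direction with the corresponding signed sum of edges. The lattice of \emph{flows} is $\Lambda(G)=\ker\partial\subseteq\Z^{E(G)}$, with the standard inner product.

\begin{defn}
The \emph{Jacobian} is the flat torus $J(G)=(\Lambda(G)\otimes\R)/\Lambda(G)$. An \emph{isomorphism} of Jacobians is a map induced by an isometry of flow lattices. For $w\in\Z^{E(G)}$, let $[w]\in J(G)$ be the class of the orthogonal projection of $w$ to $\Lambda(G)\otimes\R$. These classes form a finite subgroup $\Jac(G)$.
\end{defn}

We have $[w]=0$ if and only if $\partial w\sim0$, so $\Jac(G)$ is the group of divisor classes of degree zero. Its order is the number of spanning trees \cite{BHN}.

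\begin{defn}
An \emph{Abel--Jacobi map} is a map $\alpha:V(G)\to\Jac(G)$ with $\alpha(t(e))-\alpha(o(e))=[e]$ for all edges $e$. We extend it linearly to divisors, and put
\[W_d(G)=\{\alpha(D): D\text{ effective of degree }d\},\qquad \theta(G)=W_{g-1}(G).\]
\end{defn}

The map $\alpha$ is unique up to an additive constant, so $W_d$ is well defined up to translation. A base vertex $q$ fixes the constant through $\alpha(q)=0$. In each degree $\alpha$ induces a bijection from divisor classes to $\Jac(G)$. If $G$ is bridgeless, then $\alpha$ is injective on vertices \cite[Proposition 2.3]{Lor}.

Given an orientation $O$ with target map $t_O$, let
\[c(O)=\sum_{e\in E(G)}t_O(e)-\sum_{v\in V(G)}v.\]
Reversing a directed cycle does not change $c(O)$. We need two standard facts.

\begin{theorem}[Baker--Norine {\cite[Theorem 3.3]{BN}}]\label{BN}
A divisor $D$ fails to be equivalent to an effective divisor if and only if $c(O)-D$ is equivalent to an effective divisor for some acyclic orientation $O$.
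\end{theorem}

\begin{theorem}[{\cite{ABKS}; see also \cite{Gio,Bac}}]\label{orientable}
Every divisor of degree $g-1$ is equivalent to $c(O)$ for some orientation $O$.
\end{theorem}

By Theorem \ref{BN}, $W_d\ne\Jac(G)$ exactly when $d\le g-1$, and
\begin{equation}\label{complement}
\Jac(G)\setminus\theta(G)=\{\alpha(c(O)):O\text{ acyclic}\}.
\end{equation}
The next lemma is the graph version of a classical identity used by Martens \cite{Mar63}.

\begin{lemma}\label{duality}
If $a,b\ge0$ and $a+b\le g-1$, then $W_b=\{x: x+W_a\subseteq W_{a+b}\}$. In particular, if $0\le a\le g-1$ and $x+W_a\subseteq W_a$, then $x=0$.
\end{lemma}

\begin{proof}
One inclusion is clear. Suppose $x=\alpha(D)\notin W_b$, where $\deg D=b$. By Theorem \ref{BN}, $D+F\sim c(O)$ with $O$ acyclic and $F$ effective of degree $g-1-b\ge a$. Choose $0\le F_0\le F$ of degree $a$. By the same theorem, $x+\alpha(F_0)\notin W_{a+b}$.
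\end{proof}

\begin{lemma}\label{cube}
Let $S$ be the edge set of a spanning tree of $G$. No translate of $\sum_{e\notin S}\{0,[e]\}$ is contained in $\theta(G)$.
\end{lemma}

\begin{proof}
Write the translate as $x-\sum_{e\notin S}\{0,[e]\}$. By Theorem \ref{orientable} there is an orientation $O$ with $\alpha(c(O))=x$. Choose it to minimize the set $F$ of edges outside $S$ on which $O$ differs from $\Gamma$. Then $O$ has no directed cycle inside $S\cup F$, since reversing one would shrink $F$. Extend the restriction of $O$ to $S\cup F$ to an acyclic orientation $O_1$ of $G$. It differs from $O$ only on edges outside $S$ where $O$ agrees with $\Gamma$. So $\alpha(c(O_1))$ lies in the translate, and by \eqref{complement} it is not in $\theta(G)$.
\end{proof}

\section{Graphs with a Common Flow Lattice}\label{common}

We use the graph Torelli theorem in the following form, which is known \cite{CV,SW,Gre}. Since the signs matter to us, we include a short proof.

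\begin{prop}\label{lift}
Let $G$ and $H$ be bridgeless. Every isometry $\gamma:\Lambda(G)\to\Lambda(H)$ is the restriction of a signed bijection between the edge sets.
\end{prop}

\begin{proof}
For a flow $\lambda$, the norm $\sum_e|\lambda_e|$ is the minimum of $\sum_i\langle\lambda_i,\lambda_i\rangle$ over all ways of writing $\lambda$ as a sum of flows $\lambda_i$. Indeed, $n^2\ge|n|$ for integers $n$, and equality is attained by decomposing $\lambda$ into cycles without cancellation. Hence
\[\sum_{e\in E(G)}|\lambda_e|=\sum_{e\in E(H)}|(\gamma\lambda)_e|\]
on $\Lambda(G)$, and by homogeneity and continuity on $\Lambda(G)\otimes\R$. As there are no bridges, each functional $\lambda\mapsto\lambda_e$ or $\lambda\mapsto(\gamma\lambda)_e$ maps $\Lambda(G)$ onto $\Z$, so proportional ones agree up to sign. Absolute values of pairwise nonproportional functionals are linearly independent, since at a general point of the kernel of one of them only that one fails to be differentiable. So the two lists of functionals agree up to order and sign.
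\end{proof}

Given an isomorphism $\gamma:J(G)\to J(H)$ of Jacobians of bridgeless graphs, we can therefore relabel and reorient $H$ so that
\[E(G)=E(H)=E,\qquad\Lambda(G)=\Lambda(H)=\Lambda,\qquad\gamma=\mathrm{id}.\]
We then call $G$ and $H$ \emph{aligned}. They have the same group $\Jac$ and the same classes $[w]$. We write $\alpha$ and $\beta$ for their Abel--Jacobi maps. An orientation is a choice of signs on $E$, and so applies to both graphs.

For a subgraph $K\subseteq G$ without isolated vertices, let $K'\subseteq H$ be the subgraph formed by the same edges. Cycles are the minimal supports of nonzero flows, so $G$ and $H$ have the same cycles and the same acyclic orientations. In particular, if $K$ is $2$-connected then $K'$ is $2$-connected of the same genus.

\begin{defn}
A graph isomorphism $\psi:K\to K'$ is \emph{flow fixing} if the signed permutation of $E(K)$ which it induces fixes every flow supported on $K$.
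\end{defn}

Thus $\gamma$ is induced by a graph isomorphism exactly when there is a flow fixing isomorphism $\psi:G\to H$. For such a $\psi$, each chain $\psi(e)-e$ is orthogonal to $\Lambda$. Hence $[\psi(e)]=[e]$, and
\begin{equation}\label{constant}
\beta\circ\psi-\alpha\ \text{ is constant on }V(G).
\end{equation}
If $C$ is a cycle, there is exactly one flow fixing isomorphism $C\to C'$ taking a given vertex of $C$ to a given vertex of $C'$. In genus two there is a canonical one.

\begin{lemma}\label{theta}
Let $T\subseteq G$ be a theta graph, with paths $P_1,P_2,P_3$ directed from $u$ to $v$. Then the chains $P_1,P_2,P_3$ are also the three paths of $T'$, all directed from a vertex $u'$ to a vertex $v'$.
\end{lemma}

\begin{proof}
The edge sets of the paths of a theta graph are the pairwise intersections of its cycles, so they are the same in $T$ and $T'$. Since $P_i-P_j\in\Lambda$, the three chains have the same boundary in $H$. This boundary must then vanish at the interior vertices of each path of $T'$, which gives the claim.
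\end{proof}

The edges of $P_i$ may occur in different orders in $G$ and $H$. We let $\psi_T:T\to T'$ send the $k$th vertex and edge along $P_i$ in $G$ to the $k$th vertex and edge along $P_i$ in $H$. It is flow fixing, and is unchanged if $u$ and $v$ are interchanged.

\section{Preservation of Abel--Jacobi images}\label{preservation}

\subsection{Rigidity Divisors of Subgraphs}

\begin{defn}
For a subgraph $K\subseteq G$ and an orientation $O$, put
\[c_K(O)=\sum_{e\notin E(K)}t_O(e)-\sum_{v\notin V(K)}v,\qquad Z_K=\{\alpha(c_K(O)):O\text{ an orientation}\}.\]
If $G$ and $H$ are aligned and $K$ has no isolated vertices, the \emph{rigidity divisor of $K$} is
\[\E_K=\beta(c_{K'}(O))-\alpha(c_K(O))\in\Jac,\]
where $c_{K'}(O)$ is computed in $H$.
\end{defn}

Reversing an edge $e$ changes both terms by the same element $\pm[e]$. So $\E_K$ does not depend on $O$, and
\begin{equation}\label{shift}
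Z_{K'}=Z_K+\E_K.
\end{equation}
For the empty subgraph we get Griffith's rigidity divisor up to sign, and \eqref{complement} gives the relation
\begin{equation}\label{thetashift}
\theta(H)=\theta(G)+\E_\emptyset
\end{equation}
found in \cite{Gri}. The sets $Z_K$ are discrete relatives of the polyhedral pieces of tropical effective loci studied in \cite{ABKS,GST}. The goal of this section is the following.

\begin{theorem}\label{rigidity}
Let $G$ and $H$ be aligned $2$-connected graphs of genus $g$, and suppose $x+W_d(H)\subseteq W_d(G)$. Then $\E_K=-x$ for every $2$-connected subgraph $K\subseteq G$ of genus $g-d$.
\end{theorem}

\begin{remark}
For a cycle $K$ we always have $\E_K=\E_\emptyset$, as one sees by taking $K$ to be directed in $O$. So when $d=g-1$ the equality of these rigidity divisors says nothing about the graphs.
\end{remark}

\subsection{Translates of $Z_K$}

\begin{lemma}\label{inside}
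If $K$ is a nonempty connected subgraph of $G$ and $d=g(G)-g(K)$, then $Z_K\subseteq W_d$.
\end{lemma}

\begin{proof}
The divisor $c_K(O)$ has degree $d$. Let $A$ be the set of vertices reachable from $V(K)$ by directed paths in $O$. If $A\neq V(G)$, all edges between $A$ and its complement point into $A$, and none is in $K$. Reversing them enlarges $A$ and changes $c_K(O)$ by $-\Delta1_A$. So we may assume $A=V(G)$. Then every vertex outside $K$ is the target of an edge outside $K$, and $c_K(O)$ is effective.
\end{proof}

The main technical point is that $Z_K$ fits into $W_d$ in only one position. The proof combines cycle reversals, as in \cite{Gio,Bac}, with a variant of Dhar's burning algorithm \cite{Dhar}.

\begin{lemma}\label{position}
Let $K\subseteq G$ both be $2$-connected, and let $d=g(G)-g(K)$. If $x+Z_K\subseteq W_d$, then $x=0$.
\end{lemma}

\begin{proof}
We are free to choose $\Gamma$. On $K$, take it to be strongly connected, which is possible as $K$ is bridgeless. Pick an injective function $\rho:V(K)\to\R$, and build $G$ from $K$ by adding ears. Direct each ear from its end with smaller $\rho$, and extend $\rho$ injectively so that it increases along the ear. Then $\rho$ increases along every edge outside $K$, and every vertex outside $K$ has an incoming and an outgoing edge. So each edge outside $K$ lies on a directed path which has its ends in $K$ and uses no edge of $K$.

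Call $w\in\Z^{E(G)}$ \emph{admissible} if $[w]=x$, its entries on $K$ lie in $\{-1,0\}$, and its other entries lie in $\{-1,0,1\}$. Let $\Gamma_w$ be the digraph obtained from $\Gamma$ by reversing the edges with $w_e=-1$ and deleting the edges outside $K$ with $w_e=0$. Suppose $\Gamma_w$ has a directed cycle $\lambda$ not contained in $K$. Then $w-\lambda$ is admissible and has the same boundary as $w$. Outside $K$, the only change is that at least one nonzero entry becomes zero. Repeating this, we can \emph{reduce} $w$ until all directed cycles of $\Gamma_w$ lie in $K$.

\emph{Claim. If $w$ is admissible and reduced, then the divisor $\tau=\partial(w|_K)$ is zero.}

Suppose $\tau\ne0$. We will list the vertices of $G$ so that
\begin{enumerate}
\item every edge of $\Gamma_w$ outside $K$ points from an earlier vertex to a later one;
\item each $v\in V(K)$ is joined to earlier vertices by more than $\tau(v)$ edges of $K$.
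\end{enumerate}
Given a partial list, consider the subdigraph of $\Gamma_w$ induced on the unlisted vertices, and let $A$ be a strong component of it which no edge of this subdigraph enters. Since $w$ is reduced, no edge of $\Gamma_w$ outside $K$ has both ends in $A$. So listing any vertex of $A$ next is compatible with (1). If $A$ has a vertex outside $K$, list it. If $A=V(K)$, list a vertex with $\tau(v)<0$, which exists because $\tau$ is nonzero of degree zero. Otherwise $A\subsetneq V(K)$. Let $n_w$ and $n_0$ count the edges of $K$ entering $A$ in $\Gamma_w$ and in $\Gamma$. Then $\tau(A)=n_w-n_0$, and $n_0\ge1$ by strong connectivity. The $n_w$ entering edges all come from listed vertices, so some $v\in A$ satisfies (2). List it.

Let $O$ be the acyclic orientation in which every edge points to its later end. Obtain $O_1$ from $O$ by reversing the edges outside $K$ with $w_e\ne0$. By (1) and (2) respectively,
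\[c_K(O_1)+\partial w=c_K(O)+\tau\le c(O).\]
Theorem \ref{BN} now gives $x+\alpha(c_K(O_1))\notin W_d$, against the hypothesis. This proves the claim.

By Theorem \ref{orientable}, some orientation $O$ has $\alpha(c(O))=\alpha(c(\Gamma))+x$. Comparing it with $\Gamma$ gives an admissible $w$ with all entries in $\{-1,0\}$. Reduce $w$, and then subtract $w|_K$, which is a flow by the claim. We get an admissible $w$ which vanishes on $K$ and has all entries in $\{-1,0\}$.

Suppose $x\ne0$, so that $w_f=-1$ for some edge $f$. Let $P$ be a $\Gamma$-directed path through $f$ with its ends in $K$ and no edge in $K$. Let $Q$ be a $\Gamma$-directed path in $K$ with the same first and last vertices. Then $w+P-Q$ is admissible. Reduce it, and let $\tilde w$ be the part of the result outside $K$. By the claim, $\partial\tilde w=\partial w$.

Let $U=\{v:\rho(v)>\rho(o(f))\}$, and let $F$ be the set of edges outside $K$ which enter $U$ in $\Gamma$. No edge outside $K$ leaves $U$, and $f$ is the only edge of $P$ in $F$. So $\tilde w_f=0$, while $\tilde w_e\in\{w_e,0\}$ for the other $e\in F$. Therefore
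\[\partial\tilde w(U)=\sum_{e\in F}\tilde w_e>\sum_{e\in F}w_e=\partial w(U),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By \eqref{shift} and Lemma \ref{inside} applied to $H$,
\[x+\E_K+Z_K=x+Z_{K'}\subseteq x+W_d(H)\subseteq W_d(G).\]
Lemma \ref{position} gives $x+\E_K=0$.
\end{proof}

\section{Recovering the structure of graphs}\label{structure}

\subsection{Graphs Without Cut Vertices}

We will glue the maps $\psi_T$ of Section \ref{common}. This takes two facts about ears.

\begin{defn}
A path $R$ is a \emph{last ear} of a graph $L$ if $L=K\cup R$, where $K$ is $2$-connected and $R$ is an ear of $K$.
\end{defn}

\begin{lemma}\label{lastear}
Let $T$ be a theta subgraph of a $2$-connected graph $L$. Each of the three paths of $T$ contains a last ear of $L$.
\end{lemma}

\begin{proof}
Each of these paths is a last ear of $T$. Since $L$ is obtained from $T$ by adding ears, it suffices to show that if $R$ is a last ear of $M=K\cup R$ and $Q$ is an ear of $M$, then $R$ contains a last ear of $M\cup Q$. If neither end of $Q$ is interior to $R$, take $R$ itself. If both ends of $Q$ are on $R$, take the segment of $R$ between them; the rest of $R$ forms an ear of $K$ with $Q$. Otherwise one end of $Q$ divides $R$ into $R_1$ and $R_2$, and the other is not on $R$. Then $R_2\cup Q$ is an ear of $K$, and we take $R_1$.
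\end{proof}

\begin{lemma}\label{chain}
Let $P$ and $Q$ be ears of a subgraph $F\subseteq G$. There are ears $P=P_0,P_1,\dots,P_n=Q$ of $F$ such that each $F\cup P_i\cup P_{i+1}$ is obtained from $F\cup P_i$ by adding one ear.
\end{lemma}

\begin{proof}
Suppose $P\neq Q$. Follow $Q$ from an end $u$ for as long as its edges lie in $P$, stopping at $y$, where possibly $y=u$. Let $z$ be the next vertex of $Q$ in $F\cup P$. The segment of $Q$ from $y$ to $z$ is an ear of $F\cup P$. Let $P_1$ follow $Q$ from $u$ to $z$ and then, if $z\notin V(F)$, follow $P$ to an end of $P$ other than $u$. This is an ear of $F$ which contains a longer initial segment of $Q$ than $P$ does. Now repeat.
\end{proof}

\begin{prop}\label{twoconnected}
Let $G$ and $H$ be aligned $2$-connected graphs of genus $g$, and let $1\le d\le g-2$. If $W_d(G)$ contains a translate of $W_d(H)$, then there is a flow fixing isomorphism $G\to H$.
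\end{prop}

\begin{proof}
In the first two steps, $L\subseteq G$ is any $2$-connected subgraph of genus $g-d+1$.

\emph{Step 1: the last ears of $L$ are all displaced equally.} Let $R$ be a last ear of $L=K\cup R$, directed towards its end $r$. Together with a cycle of $K$ through its ends, $R$ forms a theta graph. By Lemma \ref{theta}, the chain $R$ is also a directed path in $H$, with both ends in $K'$. Call its last vertex $r'$. Comparing genera shows that $L'$ has $|E(R)|-1$ more vertices than $K'$, so these are the interior vertices of $R'$. If $O$ directs the edges of $R$ along $R$, then $c_K(O)-c_L(O)=r$ and $c_{K'}(O)-c_{L'}(O)=r'$. Hence
\[\beta(r')-\alpha(r)=\E_K-\E_L.\]
As $K$ has genus $g-d$, Theorem \ref{rigidity} shows that this is the same for all directed last ears of $L$.

\emph{Step 2: if $T\subseteq L$ is a theta graph containing $R$, then $\psi_T(r)=r'$.} Use the notation of Lemma \ref{theta}. The interior vertices of $R$ have degree two in $L$, so we may assume that $R_1=R$ is a directed segment of $P_1$. By Lemma \ref{lastear}, some directed segment $R_2$ of $P_2$ is also a last ear of $L$. For $i=1,2$, let $p_i$ and $p_i'$ be the initial segments of $P_i$, in $G$ and in $H$ respectively, which end with $R_i$. Their last vertices $r_i,r_i'$ satisfy
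\[\beta(r_i')-\alpha(r_i)=\beta(u')-\alpha(u)+[p_i'-p_i].\]
By Step 1, the chain $w=(p_1'-p_1)-(p_2'-p_2)$ has $[w]=0$. That is, its projection $\lambda$ to $\Lambda\otimes\R$ is integral. The entries of $w$ lie in $\{-1,0,1\}$, so
\[\sum_{e}\lambda_e^2=\langle\lambda,w\rangle\le\sum_{w_e\ne0}|\lambda_e|\le\sum_{w_e\ne0}\lambda_e^2.\]
Thus the support of $\lambda$ lies in that of $w$. The latter lies in the cycle $P_1\cup P_2$ and misses $R_1$, so it supports no nonzero flow. Hence $\lambda=0$, and $w$ is orthogonal to every flow. Pairing $w$ with $P_1-P_3$ shows that $p_1$ and $p_1'$ have the same length, which says that $\psi_T(r)=r'$.

\emph{Step 3: gluing.} Let $C$ be a cycle of $G$. It lies in a theta subgraph $T$, and we claim that $\psi_C=\psi_T|_C$ does not depend on $T$. By Lemma \ref{chain} with $F=C$, it suffices to compare theta graphs $T_1,T_2\supset C$ whose union is $2$-connected of genus three. Since $3\le g-d+1\le g$, we can add ears to this union to get a subgraph $L$ as above. By Lemma \ref{lastear}, $C$ contains a last ear $R$ of $L$, and Step 2 gives $\psi_{T_1}(r)=r'=\psi_{T_2}(r)$. Two flow fixing isomorphisms $C\to C'$ which agree at a vertex are equal, proving the claim.

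Next apply Lemma \ref{chain} with $F$ a single edge $e$. Any two cycles through $e$ are linked by a sequence of cycles through $e$ in which consecutive terms lie in a common theta graph. So all $\psi_C$ with $e\in C$ agree on $e$ and on its ends. Any two edges at a vertex lie on a common cycle, so the maps $\psi_C$ combine to an incidence preserving map $\psi:G\to H$. It is onto because $H$ is a union of cycles. Since $G$ and $H$ have equally many edges and vertices, it is an isomorphism. It is flow fixing because cycles generate $\Lambda$.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{main}
Let $G$ and $H$ be bridgeless graphs of genus $g\ge3$, and let $\gamma:J(G)\to J(H)$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is induced by a graph isomorphism $G\to H$.
\item For every $d\ge0$, the set $\gamma(W_d(G))$ is a translate of $W_d(H)$.
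\item For some $d$ with $1\le d\le g-2$, the set $\gamma(W_d(G))$ contains a translate of $W_d(H)$.
\end{enumerate}
The graph isomorphism in (1) is unique.
\end{theorem}

\begin{proof}
Align $G$ and $H$. Then $(1)\Rightarrow(2)$ follows from \eqref{constant}, and $(2)\Rightarrow(3)$ is trivial.

For uniqueness, let $\psi$ be a flow fixing automorphism of $G$. The constant $\alpha\circ\psi-\alpha$ translates $W_1$ to itself, so it is zero by Lemma \ref{duality}. Hence $\psi$ fixes every vertex. It cannot move an edge to a parallel one, since it fixes the flow around the cycle which they form. So $\psi$ is the identity.

Now assume (3), say $x+W_d(H)\subseteq W_d(G)$. Let $B_1,\dots,B_s$ be the blocks of $G$, of genera $g_i\ge1$. The blocks of $H$ are the $B_i'$, and $\Jac=\bigoplus_i\Jac(B_i)$. Write $x_i,\alpha_i,\beta_i$ for components. The map $\alpha_i$ restricts to an Abel--Jacobi map of $B_i$, which we use to define $W_k(B_i)$. For $j\ne i$ it has a constant value $\alpha_{ij}$ on $V(B_j)$. Define $W_k(B_i')$ and $\beta_{ij}$ in the same way. An orientation is acyclic exactly when it is so on every block. Hence by \eqref{complement} there are elements $y_i$ with
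\begin{equation}\label{product}
\Jac\setminus\theta(G)=\prod_i\Big(\Jac(B_i)\setminus(y_i+\theta(B_i))\Big).
\end{equation}

Fix $i$. Put $n_i=g_i-1$, and $n_j=g_j$ for $j\ne i$, so that $\sum_j n_j=g-1$. Choose integers $0\le d_j\le n_j$ with sum $d$. Consider all elements $x+\beta(D')+\alpha(D)$, where $D'$ is a sum of $d_j$ vertices from each $B_j'$ and $D$ is a sum of $n_j-d_j$ vertices from each $B_j$. They lie in $W_d(G)+W_{g-1-d}(G)=\theta(G)$. They form a product set, whose $j$th factor is a translate of $W_{d_j}(B_j')+W_{n_j-d_j}(B_j)$.

For each edge $e$ of $B_j$, both $W_1(B_j)$ and $W_1(B_j')$ contain a translate of $\{0,[e]\}$. So for $j\ne i$, Lemma \ref{cube} shows that the $j$th factor is not contained in $y_j+\theta(B_j)$. By \eqref{product}, the $i$th factor must be contained in $y_i+\theta(B_i)$. Lemma \ref{duality} turns this into
\begin{equation}\label{block}
z_i+\sum_{j\ne i}d_j(\beta_{ij}-\alpha_{ij})+W_{d_i}(B_i')\subseteq W_{d_i}(B_i),
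\end{equation}
where $z_i=x_i-y_i+\sum_{j\ne i}g_j\alpha_{ij}$ does not depend on the $d_j$.

If $g_i\ge3$, we can choose the $d_j$ with $1\le d_i\le g_i-2$, and Proposition \ref{twoconnected} gives a flow fixing isomorphism $\psi_i:B_i\to B_i'$. If $g_i=2$, Lemma \ref{theta} gives one. In either case, by \eqref{constant} we may add a constant to $\beta_i$, adjusting $x_i$ accordingly, so that $\beta_i\circ\psi_i=\alpha_i$ on $V(B_i)$. Then $W_{d_i}(B_i')=W_{d_i}(B_i)$. This equality also holds if $g_i=1$, since then $d_i=0$.

Now \eqref{block} and Lemma \ref{duality} give $\sum_{j\ne i}d_j(\beta_{ij}-\alpha_{ij})=-z_i$ for every choice of the $d_j$. Form a list of $g-1$ elements, consisting of $n_i$ zeros and of $n_j$ copies of $\beta_{ij}-\alpha_{ij}$ for each $j\ne i$. Any $d$ entries of the list have the same sum. Since $1\le d\le g-2$, all entries are equal. If $g_i\ge2$, they are therefore zero. If $g_i=1$, we make them zero by adding a constant to $\beta_i$. In that case $B_i'$ is a cycle, so $\beta_i$ maps $V(B_i')$ onto $\Jac(B_i)$, and we can then choose a flow fixing $\psi_i:B_i\to B_i'$ with $\beta_i\circ\psi_i=\alpha_i$.

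Having done this for every $i$, we have $\beta\circ\psi_j=\alpha$ on $V(B_j)$ for every $j$. Since $\beta$ is injective, the $\psi_j$ agree at cut vertices. Since $\alpha$ is injective, the map which they define is injective on vertices. It is thus a flow fixing isomorphism $G\to H$.
\end{proof}

\begin{remark}
Contracting a bridge changes neither $J(G)$ nor any $W_d$, so the theorem recovers as much of an arbitrary graph as these data can see.
\end{remark}

\subsection{Forgetting the Metric}\label{nometric}

An isomorphism of the finite groups $\Jac$ gives no correspondence between edges, so a different argument is needed. A \emph{$p$-fold cycle} is obtained from a cycle on at least three vertices by replacing each edge with $p$ parallel edges.

\begin{theorem}\label{lattice}
Let $G$ and $H$ be graphs on the same vertex set $V$ with the same Laplacian lattice, and suppose $G$ is $2$-connected. Then either $G$ and $H$ have the same Laplacian, or both are $p$-fold cycles for the same $p$. In particular, $G\cong H$.
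\end{theorem}

\begin{proof}
The case $|V|=2$ is clear, so let $|V|\ge3$. The symbols $\Delta,m,\deg$ and the word ``neighbor'' refer to $G$, while $\Delta',m',\deg'$ refer to $H$. Write $m(u,A)=\sum_{v\in A}m(u,v)$. If $f:V\to\Z$ is nonconstant and $M$ is the set where it is smallest, then
\begin{equation}\label{minimum}
\Delta f(u)\le-m(u,V\setminus M)\qquad\text{for }u\in M.
\end{equation}
We use the following consequence repeatedly.
\begin{itemize}
\item[$(*)$] If $\Delta f\ge0$ on $M\setminus\{v\}$, then $M=\{v\}$ and $\Delta f(v)\le-\deg v$. Equality forces $f=f(v)+1$ on all neighbors of $v$.
\end{itemize}
Indeed, by \eqref{minimum} the only vertex of $M$ with a neighbor outside $M$ is $v$, and $G-v$ is connected.

\emph{Step 1: degrees.} For each $v$ choose $f_v:V\to\Z$ with $f_v(v)=0$ and
\[\Delta f_v=-\Delta'1_v=\sum_u m'(u,v)\,u-(\deg'v)\,v.\]
By $(*)$, $\deg'v\ge\deg v$. The lattice determines the genus, since $g-1$ is the largest degree of a divisor not equivalent to an effective one. So $G$ and $H$ have equally many edges, and $\deg'=\deg$. It follows that $f_v\ge1$ away from $v$, with equality on the neighbors of $v$.

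If $H-v$ were disconnected, with a component $Y$, then $\Delta'1_Y$ would be a nonzero element of the lattice which is nonnegative away from $v$ and exceeds $-\deg v$ at $v$. This contradicts $(*)$. So $H$ is $2$-connected, and the roles of $G$ and $H$ are symmetric.

\emph{Step 2: new pairs separate $G$.} Suppose $m'(u,v)>m(u,v)$. Let $f=f_u+f_v$, with minimum set $M$. We have $\Delta f(y)=m'(u,y)+m'(v,y)$ for $y\ne u,v$, so $f$ is nonconstant. Also $\Delta f(u)=m'(u,v)-\deg u>-\deg u$, and likewise at $v$. By $(*)$, $M$ contains both $u$ and $v$. Put $X_{uv}=M\setminus\{u,v\}$. Applying \eqref{minimum} on $X_{uv}$ shows that it is a union of components of $G-\{u,v\}$, and that none of its vertices is adjacent to $u$ or $v$ in $H$. Applying it at $u$ gives
\begin{equation}\label{count}
m'(u,v)\le m(u,v)+m(u,X_{uv}).
\end{equation}
So $X_{uv}\ne\emptyset$, and since $M\ne V$, the graph $G-\{u,v\}$ is disconnected. Moreover $f\ge2$ on $X_{uv}$, so $f_u(v)=f(v)\ge2$, and hence $m(u,v)=0$.

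By symmetry, whenever $m(u,v)\ne m'(u,v)$ one of the two is zero. Call such $u,v$ \emph{new partners} if $m(u,v)=0$, and \emph{old partners} if $m'(u,v)=0$.

\emph{Step 3: if $u,v$ are new partners, then $u$ has exactly one neighbor in each component $Y$ of $X_{uv}$.} As $G$ is $2$-connected, the blocks of the subgraph induced on $Y\cup\{u,v\}$ form a chain from $u$ to $v$. Let $B$ be the first block. Let $z$ be the vertex it shares with the second, or $z=v$ if there is no second. If $u$ has two neighbors in $Y$, then $I=V(B)\setminus\{u,z\}$ is a nonempty subset of $Y$, all of whose neighbors lie in $B$. Now $H-z$ is connected and has no edge from $I$ to $u$. So $H$ has an edge from some $a\in I$ to some $b\notin V(B)$, and $a,b$ are new partners. But $B-a$ is connected, and a path in $G-b$ from outside $B$ to $B$ first meets $B$ at $u$ or $z$. So $G-\{a,b\}$ is connected, contradicting Step 2.

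\emph{Step 4: if $u,y$ are old partners, then $2m(u,y)\ge\deg y$.} First, the sets $X_{uv}$ for different new partners $v$ of $u$ are disjoint. Indeed, suppose a component $Y$ of $X_{uv}$ meets $X_{uv_1}$, where $v_1\ne v$. Since $v_1\notin Y$, the set $Y\cup\{v\}$ is connected in $G-\{u,v_1\}$. This gives $v\in X_{uv_1}$, which is impossible as $v$ is adjacent to $u$ in $H$.

Every neighbor of $u$ in one of these sets is an old partner of $u$. By $\deg u=\deg'u$ and \eqref{count},
\[\sum_{a\text{ old}}m(u,a)=\sum_{v\text{ new}}m'(u,v)\le\sum_{v\text{ new}}m(u,X_{uv}),\]
where the sums run over partners of $u$. So every old partner of $u$ lies in one of the sets. Say $y$ lies in the component $Y$ of $X_{uv}$.

We have $\Delta f_u=0$ on $Y$. Let $Y_1$ be the set of vertices of $Y\setminus\{y\}$ where $f_u=1$. By Step 3, a vertex of $Y_1$ is not adjacent to $u$. So its neighbors all have $f_u\ge1$, and therefore $f_u=1$. As $f_u(v)\ge2$, they all lie in $Y_1\cup\{y\}$. Since $y$ is not a cut vertex, $Y_1$ is empty. Thus $f_u\ge2$ on all neighbors of $y$ other than $u$, and
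\[0=\Delta f_u(y)\le m(u,y)-(\deg y-m(u,y)).\]

\emph{Step 5: conclusion.} Let $y$ have an old partner $u$, and suppose it has no other. Since $y$ has at least two neighbors, it has one which is also adjacent to it in $H$. By Step 4 with $G$ and $H$ interchanged, $y$ then has exactly one new partner $v$. So
\[\Delta1_y-\Delta'1_y=m(u,y)\,(v-u)\]
lies in the lattice. Since $m(u,y)<\deg u$, this contradicts $(*)$.

So a vertex with an old partner has at least two. By Step 4 it has exactly two neighbors, both old partners, joined to it by equally many edges. If the Laplacians differ, then such a vertex exists, and by connectedness $G$ is a $p$-fold cycle. By symmetry so is $H$, with the same $p$ because the degrees agree.
\end{proof}

\begin{remark}
The second alternative occurs. The lattice of the $p$-fold cycle on $\Z/n$ consists of the divisors $pD$ with $\deg D=0$ and $\sum_i iD(i)\equiv0\pmod n$, and is preserved when the vertices are multiplied by a unit. Also, ``$2$-connected'' cannot be weakened to ``bridgeless'': doubling the edges of any tree on $V$ gives the lattice of all $2D$ with $\deg D=0$. A similar example appears in \cite{LL}.
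\end{remark}

\begin{theorem}\label{finite}
Let $G$ be $2$-connected, let $H$ be bridgeless, and let $\gamma:\Jac(G)\to\Jac(H)$ be a group isomorphism. Let $1\le a\le b\le g(G)-1$ with $\gcd(a,b)=1$. Suppose that $\gamma(W_d(G))$ is a translate of $W_d(H)$ for $d=a$ and $d=b$. Then $G\cong H$. Unless $G$ is a $p$-fold cycle, $\gamma$ itself is induced by a graph isomorphism.
\end{theorem}

\begin{proof}
Since $W_b(H)\ne\Jac(H)$, we also have $b\le g(H)-1$. If $a<b$, Lemma \ref{duality} in both graphs shows that the hypothesis holds for $d=b-a$. By the Euclidean algorithm it holds for $d=1$. Both Abel--Jacobi maps are injective, so there is a bijection $\sigma:V(G)\to V(H)$ with $\beta\circ\sigma-\gamma\circ\alpha$ constant. Then $\beta(\sigma D)=\gamma(\alpha(D))$ for all $D$ of degree zero. So $\sigma$ identifies the Laplacian lattices and induces $\gamma$. Apply Theorem \ref{lattice}.
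\end{proof}

\section{Examples, applications, and relations to earlier results}\label{applications}

\subsection{Examples}

We show that Theorem \ref{main} does not extend to $d=g-1$. In each example the graphs are aligned and $2$-connected. They share a base edge, and the Abel--Jacobi maps vanish at its target. This is exactly the setting of \cite{Gri}.

\begin{example}\label{pentagons}
Let $G$ and $H$ be pentagons with two doubled sides. Going around from the base vertex, with all edges directed forwards, their sides are
\[G:\ \{a_1,a_2\},\ s_1,\ s_2,\ \{b_1,b_2\},\ s_3,\qquad\quad H:\ s_1,\ \{a_1,a_2\},\ \{b_1,b_2\},\ s_2,\ s_3.\]
The base edge is $s_3$. In both graphs a chain is a flow when it has the same total on all five sides, so the graphs are aligned. The group $\Jac$ is generated by $a=[a_i]$, $b=[b_i]$ and $s=[s_i]$, with relations $2a=2b=s$ and $a+b+3s=0$. It is $\Z/16$, with $a=1$, $s=2$ and $b=9$. We find
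\[W_1(G)=\{0,1,3,5,14\},\qquad W_1(H)=\{0,2,3,12,14\}.\]
The genus is three, so $\theta=W_1+W_1$, and
\[\theta(G)=\theta(H)=\Z/16\setminus\{7,9,11,13\}.\]
But $H$ has a vertex of degree four, and $G$ does not.
\end{example}

\begin{example}\label{rings}
Fix $g\ge3$ and $N\ge1$. Form a ring from $k$ single edges, a double edge, $\ell$ single edges, a bundle of $g-1$ parallel edges, and $n\ge1$ single edges, in this order. The last edge is the base edge, and $\Gamma$ directs all edges forwards. This graph has genus $g$, and rings with the same $k+\ell+n$ are aligned. With $a,b,s$ the classes of an edge in the double edge, an edge in the bundle, and a single edge,
\[\alpha(c(\Gamma))=(g-1)a+(g-2)b+\big((g-1)k+(g-2)\ell\big)s.\]
For $0\le i\le N$ take
\[k=(g-2)i,\qquad\ell=(g-1)(N-i),\qquad n=(g-1)N+i+1.\]
Neither $k+\ell+n$ nor $\alpha(c(\Gamma))$ depends on $i$. By \eqref{thetashift}, these $N+1$ graphs have the same Jacobian and the same theta divisor. They are pairwise nonisomorphic, because $\ell$ is the distance between the two multiple edges.
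\end{example}

\begin{example}\label{threeedge}
The failure is not caused by two-edge cuts. Let $G$ and $H$ have vertices $u,v,x,y,z$ and the following corresponding edges, with base edge $v\to z$.
\[\begin{array}{c|cccccc}
\text{multiplicity}&1&2&2&1&1&2\\\hline
G&v\to z&z\to u&u\to x&v\to x&v\to y&x\to y\\
H&v\to z&z\to u&x\to v&x\to u&y\to u&y\to x
\end{array}\]
These graphs are aligned and $3$-edge connected, of genus five. The maps $\alpha$ and $\beta$ agree on $u,v,z$, while $\beta(x)=\alpha(u+v-x)$ and $\beta(y)=\alpha(u+v-y)$. Hence
\[\E_\emptyset=\beta(3u+v+x-y)-\alpha(u-v+2x+2y)=\alpha(2u+2v-3x-y)=-\alpha(\Delta1_{\{x,y\}})=0,\]
where $\Delta$ is the Laplacian of $G$. So $\theta(G)=\theta(H)$. The double edges form a connected subgraph of $G$ but not of $H$, so $G\not\cong H$.
\end{example}

\subsection{Relation to Griffith's Theorem}

These examples contradict \cite[Theorem 6.6]{Gri}, and the last also contradicts its corollary for $3$-edge connected graphs. The gap is in the implication $(3)\Rightarrow(4)$ of \cite[Theorem 5.9]{Gri}, at the point where preservation of $W_{g-2}$ is deduced from that of $W_{g-1}$. There a partial orientation which is not acyclic is taken to have an effective class. This holds for full orientations, but not for partial ones. In Example \ref{pentagons}, leave $s_3$ unoriented and reverse $a_2,b_2,s_1,s_2$. The result has directed cycles, and its class in both graphs is $1\in\Z/16$. This lies in $W_1(G)$ but not in $W_1(H)$.

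Theorem \ref{main} restores the intended conclusion once $\theta$ is replaced by any $W_d$ with $1\le d\le g-2$. Indeed, if $\psi$ is flow fixing then $e$ and $\psi(e)$ lie on the same cycles. So $\psi$ differs from the given matroid isomorphism only by a permutation within series classes.

\subsection{Hyperelliptic Graphs}

A graph is \emph{hyperelliptic} if it has a divisor $D$ of degree two such that $D-v$ is equivalent to an effective divisor for every vertex $v$.

\begin{cor}
Let $G$ be bridgeless of genus $g$, and let $1\le d\le g-2$. Then $-W_d$ is a translate of $W_d$ if and only if $G$ is hyperelliptic.
\end{cor}

\begin{proof}
By definition, $G$ is hyperelliptic exactly when $W_1$ contains a translate of $-W_1$. Apply Theorem \ref{main} to $\gamma=-\mathrm{id}$.
\end{proof}

\subsection{Recovering Graphs from $L$-functions}

Labib and Lei attach an $L$-function to each character of $\Jac(G)$, given a divisor class of degree one. They prove that if an isomorphism between the groups $\Jac$ of two bridgeless graphs matches all these functions, then some bijection of vertices identifies the Laplacian lattices \cite[Theorem 4.3]{LL}. They conclude that the graphs are isomorphic when every two vertices are adjacent. Theorem \ref{lattice} shows that no further input is needed for any $2$-connected graph.

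\begin{cor}
Two graphs which satisfy the hypotheses of \cite[Theorem 4.3]{LL} are isomorphic as soon as one of them is $2$-connected.
\end{cor}

For $d>1$, our results need either the metric or a second Abel--Jacobi image. We do not know whether both can be dropped at once.

\begin{question}
Let $2\le d\le g-2$. Is a $2$-connected graph of genus $g$ determined by the abstract group $\Jac(G)$ and the single subset $W_d$, given up to translation?
\end{question}

\end{document}
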